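\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Po}{\mathbf{P}^{\circ}}
\newcommand{\av}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

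\begin{document}

\title{Uniqueness of the non-compact Poulsen simplex of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iommi and Velozo showed that, under a combinatorial assumption, the space of invariant probability measures of a transitive countable Markov shift is the Poulsen simplex minus a vertex and the corresponding convex combinations. We remove the assumption. In fact we obtain the same conclusion for every continuous dynamical system on a Polish space whose space of invariant probability measures is non-compact and has dense extreme points. These two conditions are also necessary. We deduce a complete classification of the spaces of invariant sub-probability measures of transitive countable Markov shifts, endowed with the topology of convergence on cylinders: exactly three spaces occur. The non-compact simplex in question is universal and is homogeneous for compact faces, but not for closed faces. We also treat suspension flows.
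\end{abstract}

\maketitle

\section{Introduction}

In 1961 Poulsen \cite{pou} constructed a non-trivial compact metrizable Choquet simplex with dense extreme points. Lindenstrauss, Olsen and Sternfeld \cite{los} proved that there is only one such simplex up to affine homeomorphism. We denote it by $\PP$, and we write $\cong$ for affine homeomorphism. Their theorem identifies the space of invariant measures of a compact system as soon as the ergodic measures are known to be dense. By the work of Sigmund \cite{si}, this applies to transitive sub-shifts of finite type. Density of ergodic measures is also common in non-compact phase spaces \cite{par,cs}. The purpose of this article is to prove the corresponding uniqueness theorem. The model space is the following.

\begin{definition}
Let $e$ be an extreme point of $\PP$. We denote by $\Po$ the set obtained by removing from $\PP$ all the points $te+(1-t)x$ with $x\in\PP$ and $0<t\le1$.
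\end{definition}

By the homogeneity of $\PP$ the choice of $e$ is irrelevant. The set $\Po$ is convex and non-compact, and its extreme points are dense.

Let $(\Sigma,\sigma)$ be a transitive countable Markov shift, always over an infinite alphabet. Denote by $\M(\Sigma,\sigma)$ the space of invariant probability measures with the weak* topology, and by $\M_{\le1}(\Sigma,\sigma)$ the set of invariant sub-probability measures. Iommi and Velozo \cite[Theorem 1.2 and Corollary 1.3]{iv1} considered shifts with the $\F$-property (see Section \ref{sec:cms} for definitions). They proved that $\M_{\le1}(\Sigma,\sigma)\cong\PP$ for the topology of convergence on cylinders, and hence that $\M(\Sigma,\sigma)\cong\Po$. The $\F$-property fails for basic examples, such as the full shift on $\N$.

The strongest result we know of without that assumption is due to the same authors \cite{iv2}. By compactifying the alphabet they embed $\M(\Sigma,\sigma)$ densely in $\PP$, and they show that the set of ergodic measures is homeomorphic to $\ell^2$. They also prove a dichotomy: their compactification adds a single extreme point if the $\F$-property holds, and a dense set of extreme points otherwise. In the second case this does not identify $\M(\Sigma,\sigma)$, nor does it decide whether that space depends on the shift. Our first result shows that the dichotomy is a feature of the compactification, and that the space itself is always the same.

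\begin{theorem}\label{thm:cms}
For every transitive countable Markov shift, $\M(\Sigma,\sigma)\cong\Po$. Consequently, $\M_{\le1}(\Sigma,\sigma)$ carries a compact metrizable topology which restricts to the weak* topology on $\M(\Sigma,\sigma)$ and for which it is the Poulsen simplex.
\end{theorem}

The topology of convergence on cylinders cannot play this role when the $\F$-property fails \cite[Proposition 4.19]{iv1}. We determine the space it gives in every case.

\begin{theorem}\label{thm:sub}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift. With the topology of convergence on cylinders, $\M_{\le1}(\Sigma,\sigma)$ is affinely homeomorphic to
\begin{enumerate}
\item $\PP$, if the shift has the $\F$-property;
\item the cone over $\Po$, if the shift has a finite uniform Rome;
\item $\Po$, in all other cases.
\end{enumerate}
No two of these three spaces are affinely homeomorphic.
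\end{theorem}

Here the cone over $\Po$ is $\{(\lambda,\lambda x):\lambda\in[0,1],\ x\in\Po\}$, with $\PP$ realized in $\ell^2$. Case (a) is the theorem of \cite{iv1}; the other two cases are new.

The Markov structure is not needed for the uniqueness. Let $\cT$ be any family of continuous self-maps of a Polish space $X$, for instance a single map, a flow or a group action. Denote by $\M(X,\cT)$ the space of Borel probability measures invariant under every element of $\cT$, with the weak* topology. We call its extreme points ergodic.

\begin{theorem}\label{thm:polish}
We have $\M(X,\cT)\cong\Po$ if and only if $\M(X,\cT)$ is non-compact and the ergodic measures are dense in it. In particular, a non-empty space $\M(X,\cT)$ with dense ergodic measures is a point, $\PP$ or $\Po$.
\end{theorem}

For example, by Parthasarathy's density theorem \cite{par}, the stationary processes with values in any non-compact Polish space form a copy of $\Po$.

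Besides uniqueness, the main properties of $\PP$ established in \cite{los} are universality and homogeneity. We determine to what extent they hold for $\Po$.

\begin{theorem}\label{thm:faces}
The space $\Po$ has the following properties.
\begin{enumerate}
\item Every non-empty space $\M(X,\cT)$ is affinely homeomorphic to a closed face of $\Po$.
\item Every affine homeomorphism between compact faces of $\Po$ extends to an affine homeomorphism of $\Po$.
\item There are two affinely homeomorphic proper closed faces of $\Po$ such that no affine homeomorphism of $\Po$ maps one onto the other.
\end{enumerate}
\end{theorem}

Finally, let $\M(\Sigma,\sigma,\tau)$ be the space of invariant probability measures of the suspension flow with roof function $\tau$. It is identified in \cite[Theorem 6.18]{iv1} when $\tau$ is uniformly continuous, is bounded away from zero, has finite second variation, and tends to infinity with the first symbol. The last two conditions can be dropped.

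\begin{theorem}\label{thm:flow}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift and let $\tau:\Sigma\to\R$ be uniformly continuous with $\inf\tau>0$. Then $\M(\Sigma,\sigma,\tau)\cong\Po$.
\end{theorem}

These results rest on a statement in convexity, Theorem \ref{thm:unique}, about zero sets of upper semi-continuous affine functions on simplices. Its proof ends with an approximate back-and-forth argument, a scheme used by Lusky \cite{lu} for the Gurarii space and in \cite{los,kk} for $\PP$. In the compact case one approximates by finite dimensional simplices. Here we approximate, uniformly on a non-compact set, by the simplex of probability vectors on $\N$. This is done in Proposition \ref{prop:key}, which is the main step. Following the point of view of Vershik \cite{ve}, we regard points of a simplex as Markov measures on the path space of a graded graph, and we stop the paths at a suitable random level. The failure of compactness is what provides room for infinitely many vertices.

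\section{Countable Markov shifts}\label{sec:cms}

In this section we fix notation and collect the dynamical facts that we need. Consider a strongly connected directed graph with vertex set $\N$. The associated \emph{transitive countable Markov shift} is the set $\Sigma\subset\N^\N$ of infinite paths, together with the left shift $\sigma$. Finite paths are called \emph{admissible words}. The \emph{cylinder} $[\mathbf w]$ consists of the sequences that begin with the non-empty word $\mathbf w$. A sequence of measures $(\mu_n)_n$ \emph{converges on cylinders} to $\mu$ if $\mu_n(C)\to\mu(C)$ for every cylinder $C$. This defines a metrizable topology on $\M_{\le1}(\Sigma,\sigma)$, which agrees with the weak* topology on $\M(\Sigma,\sigma)$ \cite[Section 3.3]{iv1}.

\begin{definition}
The shift has the \emph{$\F$-property} \cite{iv1} if each vertex lies on only finitely many closed paths of each length. It has a \emph{finite uniform Rome} \cite{cyr} if there are a finite set $R\subset\N$ and $L\in\N$ such that every admissible word of length $L$ contains a symbol of $R$.
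\end{definition}

We will use the following known results.

\begin{theorem}\label{thm:known}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift.
\begin{enumerate}
\item The periodic measures are dense in $\M(\Sigma,\sigma)$ \textup{(\cite{cs}, see \cite[Theorem 3.8]{iv1})}.
\item For the topology of convergence on cylinders, $\M_{\le1}(\Sigma,\sigma)\cong\PP$ if the $\F$-property holds, and $\M_{\le1}(\Sigma,\sigma)$ is non-compact otherwise \textup{(\cite[Theorem 1.2 and Proposition 4.19]{iv1})}.
\item Some sequence in $\M(\Sigma,\sigma)$ converges on cylinders to the zero measure if and only if there is no finite uniform Rome \textup{(see \cite[Section 2.5]{iv2})}.
\end{enumerate}
\end{theorem}

The non-compactness of $\M(\Sigma,\sigma)$ is also known. We need it in the following form.

\begin{lemma}\label{lem:nottight}
No compact subset of $\M(\Sigma,\sigma)$ contains all the periodic measures.
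\end{lemma}

\begin{proof}
Every vertex lies on a simple cycle, and the measure of a simple cycle of length $l$ gives mass $1/l$ to $[a]$ for each of its vertices $a$. If these lengths are unbounded, there are periodic measures that tend to zero on every $[a]$. If they are bounded by $L$, then for every $a$ some periodic measure gives mass at least $1/L$ to $[a]$. In both cases the family is not tight, and Prokhorov's theorem applies.
\end{proof}

As in \cite{iv2}, we regard $\Sigma$ as a subset of the compact shift space $\Omega=(\N\cup\{\infty\})^\N$. It is a $G_\delta$ subset, and the cylinders given by words over $\N$ are clopen in $\Omega$. Put $\bar\infty=(\infty,\infty,\dots)$.

\begin{lemma}\label{lem:infty}
Let $\mu$ and $\nu$ be finite invariant measures on $\Sigma$ and $\Omega$, respectively. If $\nu([\mathbf w])=\mu([\mathbf w])$ for every non-empty word $\mathbf w$ over $\N$, then $\nu=\mu+s\delta_{\bar\infty}$ for some $s\ge0$.
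\end{lemma}

\begin{proof}
For $a\in\N$ we have $\nu([a\infty])=\mu([a])-\sum_{b\in\N}\mu([ab])=0$. Thus $\nu(x_1\in\N,\ x_2=\infty)=0$. Since $\nu(x_1\in\N)=\nu(x_2\in\N)$, we also have $\nu(x_1=\infty,\ x_2\in\N)=0$. By invariance, $\nu$ is carried by $\N^\N\cup\{\bar\infty\}$. Its restriction to $\N^\N$ agrees with $\mu$ on cylinders, so it equals $\mu$.
\end{proof}

\section{Null faces of simplices}\label{sec:null}

In this section we introduce the class of convex sets for which we prove uniqueness. A \emph{simplex} means a compact metrizable Choquet simplex. For a point $x$ of a simplex, $\rho_x$ is the unique probability measure on the extreme points with barycenter $x$. The map $x\mapsto\rho_x$ is affine and Borel. We refer to \cite{al,ph} for Choquet theory.

\subsection{Definition and examples}

\begin{definition}
A \emph{null face} is a non-empty convex set affinely homeomorphic to
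\[
M=\{x\in K:u(x)=0\},
\]
where $K$ is a simplex and $u:K\to[0,\infty)$ is affine and upper semi-continuous.
\end{definition}

Such a set $M$ is a face of $K$, so its extreme points are extreme in $K$. If $M$ is compact then it is a simplex.

\begin{lemma}\label{lem:usc}
Let $w\ge0$ be a bounded upper semi-continuous function on a simplex, with $w(y)\le\int w\,d\rho_y$ for every $y$. Then $x\mapsto\int w\,d\rho_x$ is affine and upper semi-continuous.
\end{lemma}

\begin{proof}
It is clearly affine. Let $x_k\to x$, and pass to a subsequence along which $\rho_{x_k}$ converges to a measure $m$. The barycenter of $m$ is $x$, so $\rho_x=\int\rho_y\,dm(y)$ by uniqueness. Hence $\limsup_k\int w\,d\rho_{x_k}\le\int w\,dm\le\int w\,d\rho_x$.
\end{proof}

\begin{example}\label{ex:model}
We have $\Po=\{x\in\PP:\rho_x(\{e\})=0\}$. By Lemma \ref{lem:usc} with $w=1_{\{e\}}$, this is a null face. It contains all the extreme points of $\PP$ except $e$, and these are dense in $\PP$. Hence $\Po$ is non-compact and has dense extreme points.
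\end{example}

\begin{lemma}\label{lem:polish}
If $\cT$ is a family of continuous self-maps of a Polish space $X$, then $\M(X,\cT)$ is empty or a null face.
\end{lemma}

\begin{proof}
The space $\M(X)$ of probability measures is second countable, and invariance under one map is a closed condition. So a countable subfamily of $\cT$ has the same invariant measures as $\cT$. Let $S$ be the countable monoid it generates.

Embed $X$ in the Hilbert cube $H$ and define $\iota:X\to H^S$ by $\iota(x)=(sx)_{s\in S}$. This is a topological embedding, and it is equivariant for the continuous action $(t\xi)_s=\xi_{st}$ of $S$ on the compact space $H^S$. The set $K$ of $S$-invariant probability measures on $H^S$ is a simplex \cite[Section 12]{ph}. The map $\iota_*$ is an affine homeomorphism from $\M(X,\cT)$ onto $\{\nu\in K:\nu(\iota X)=1\}$.

Since $\iota X$ is Polish, its complement is a union of closed sets $C_1,C_2,\dots$. It suffices to take $u(\nu)=\sum_k2^{-k}\nu(C_k)$.
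\end{proof}

\subsection{Coordinates}\label{sec:coord}

Fix a null face $M=\{u=0\}\subset K$. By a theorem of Lazar and Lindenstrauss \cite{ll}, $K$ is the inverse limit of a sequence of finite dimensional simplices under surjective affine maps. Let $V_n$ be the vertex set of the $n$-th simplex, where we may assume that $V_0=\{o\}$. Put $V=\bigsqcup_{n\ge0}V_n$, and write $|v|=n$ for $v\in V_n$.

A point $x\in K$ is then a function $x:V\to[0,1]$ whose restriction to each $V_n$ is a probability vector, and $K$ has the topology of pointwise convergence. For $B\subset V_n$ we write $x(B)=\sum_{v\in B}x(v)$. By surjectivity, for each $v\in V$ we can fix $\hat v\in K$ with $\hat v(v)=1$. Since the bonding maps are affine,
\begin{equation}\label{eq:markov}
x(w)=\sum_{v\in V_n}x(v)\,\hat v(w)\qquad\text{for }x\in K,\ |w|\le n.
\end{equation}

For a function $f$ from $V$ to a Banach space define
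\[
\av{f}{x}_n=\sum_{v\in V_n}x(v)f(v),\qquad \Pi f(v)=\av{f}{\hat v}_{|v|-1}\quad(v\neq o),\qquad \Pi f(o)=0.
\]
Thus, for $v\ne o$, the value $\Pi f(v)$ is an average of values of $f$ on the preceding level. Equation \eqref{eq:markov} gives $\av{\Pi f}{x}_n=\av{f}{x}_{n-1}$ for $n\ge1$, and therefore
\begin{equation}\label{eq:tele}
\av{f}{x}_n=\sum_{|v|\le n}x(v)\,(f-\Pi f)(v).
\end{equation}

\begin{lemma}\label{lem:c}
After multiplying $u$ by a positive constant, there is $c:V\to[0,\infty)$ such that
\[
u(x)=1-\sum_{v\in V}c(v)x(v)\qquad\text{for every }x\in K.
\]
\end{lemma}

\begin{proof}
As $K$ is metrizable, $u$ is the limit of a decreasing sequence of continuous affine functions $u_k$. Moreover, the affine functions of finitely many coordinates are uniformly dense among the continuous affine functions. For both facts see \cite[Section I.1]{al}. Choose a function $h_k$ of finitely many coordinates, affine and within $2^{-k-3}$ of $u_k+2^{-k}$. Then $h_k$ decreases to $u$. After scaling we may assume that $h_1\le h_0:=1$.

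By \eqref{eq:markov} there are $n_1<n_2<\cdots$ such that
\[
(h_{k-1}-h_k)(x)=\sum_{v\in V_{n_k}}x(v)\,(h_{k-1}-h_k)(\hat v).
\]
Put $c(v)=(h_{k-1}-h_k)(\hat v)$ for $v\in V_{n_k}$, and $c=0$ on the other levels.
\end{proof}

In particular, by monotone convergence, $\int u\,dm=u(x)$ whenever $m$ is a probability measure on $K$ with barycenter $x$. If $x\in M$, every such measure is therefore carried by $M$.

\subsection{Tame maps}

We now single out a class of affine maps on $M$. They need not extend continuously to $K$.

\begin{definition}
A function $g:V\to[0,\infty)$ is a \emph{weight} if $x\mapsto\sum_vg(v)x(v)$ is finite and continuous on $M$. Let $E$ be a Banach space. If $f:V\to E$ is such that $\|f-\Pi f\|$ is a weight, then by \eqref{eq:tele} the limit
\[
p(x)=\lim_{n\to\infty}\av{f}{x}_n=\sum_{v\in V}x(v)\,(f-\Pi f)(v)
\]
exists for every $x\in M$. We say that $p:M\to E$ is \emph{tame}, and that $f$ \emph{represents} $p$.
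\end{definition}

Sums and positive multiples of weights are weights. If $g$ is a weight and $0\le g'\le g$, then $g'$ is a weight. Indeed, $g'$ and $g-g'$ define lower semi-continuous functions on $M$ whose sum is continuous. It follows that a pair of tame maps is tame, and so is the composition of a tame map with a bounded linear operator.

Tame maps are affine and continuous. To see the continuity, put $p_N(x)=\av{f}{x}_N$, which is continuous on $K$, and note that
\begin{equation}\label{eq:tail}
\|p(x)-p_N(x)\|\le R_N(x):=\sum_{|v|>N}x(v)\,\|(f-\Pi f)(v)\|.
\end{equation}
The functions $R_N$ are continuous on $M$ and decrease to zero. If $x_k\to x$ in $M$, then $\limsup_k\|p(x_k)-p(x)\|\le2R_N(x)$ for every $N$.

\begin{lemma}\label{lem:embed}
There is a tame map $J:M\to\ell^1(V)$ which is a homeomorphism onto a closed bounded convex set.
\end{lemma}

\begin{proof}
Let $b(v)=c(v)+2^{-|v|}$, and put $J(x)=(b(v)x(v))_{v\in V}$ for $x\in K$. Then $\|J(x)\|=3-u(x)$, which is constant on $M$. So $b$ is a weight. Every function on $V$ has the form $f-\Pi f$, by recursion on the level. Taking $(f-\Pi f)(v)$ to be $b(v)$ times the basis vector at $v$, we see that $J|_M$ is tame.

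The map $J$ is injective. Suppose that $x_k\in M$ and $J(x_k)\to y$ in norm. Then $x_k$ converges pointwise to some $x\in K$, and $y=J(x)$. Since $\|y\|=3$, we have $x\in M$. Hence the image is closed and the inverse is continuous.
\end{proof}

Our next lemma is a form of the familiar approximation of extreme points by vertices of high level (compare \cite{ve}).

\begin{lemma}\label{lem:conc}
Let $f$ represent a tame map $p:M\to E$. Let $x\in M$, and put $m_n=\sum_{v\in V_n}x(v)\delta_{\hat v}$.
\begin{enumerate}
\item We have $\sum_{v\in V_n}x(v)\dist(f(v),p(M))\to0$.
\item If $x$ is extreme, then $m_n\to\delta_x$ and $\sum_{v\in V_n}x(v)\|f(v)-p(x)\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a subsequence along which $m_n$ converges to a probability measure $m$ on $K$. By \eqref{eq:markov} the barycenter of $m$ is $x$. So $m$ is carried by $M$, and $m=\delta_x$ if $x$ is extreme.

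For $v\in V_n$ we have $f(v)=p_n(\hat v)$. Thus \eqref{eq:markov}, \eqref{eq:tele} and \eqref{eq:tail} give, for $N\le n$,
\[
\sum_{v\in V_n}x(v)\|f(v)-p_N(\hat v)\|\le R_N(x),\qquad \int\|p-p_N\|\,dm\le R_N(x).
\]
Let $\varphi:E\to\R$ be $1$-Lipschitz. Since $\varphi\circ p_N$ is continuous on $K$ and $R_N(x)\to0$, along the subsequence we obtain
\[
\sum_{v\in V_n}x(v)\,\varphi(f(v))\longrightarrow\int_M\varphi\circ p\,dm.
\]
The integral vanishes for $\varphi=\dist(\cdot,p(M))$, and also for $\varphi=\|\cdot-p(x)\|$ if $x$ is extreme. Every subsequence of $(m_n)_n$ has a convergent subsequence, so both claims follow.
\end{proof}

\section{Non-compact null faces with dense extreme points are unique}\label{sec:unique}

Let $\Delta\subset\ell^1(\N)$ be the set of probability vectors, and denote its vertices by $\delta_1,\delta_2,\dots$. We first show that a tame map factors through $\Delta$ up to a uniformly small error, with prescribed images for the vertices, and in such a way that the vertices are asymptotically attained.

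\begin{proposition}\label{prop:key}
Let $M$ be a non-compact null face with dense extreme points, and let $p:M\to E$ be a bounded tame map. Let $(z_j)_{j\ge1}$ be a dense sequence in $p(M)$, possibly with repetitions, and let $\epsilon>0$. Then there are a tame map $q=(q_j)_j:M\to\Delta$ and points $x_j\in M$ such that
\begin{enumerate}
\item $\big\|\sum_jq_j(x)z_j-p(x)\big\|\le2\epsilon$ for every $x\in M$;
\item $\|q(x_j)-\delta_j\|\to0$ as $j\to\infty$.
\end{enumerate}
\end{proposition}

The construction has a probabilistic meaning, although the proof does not use it. A point $x$ defines a random path that comes down the levels of $V$ from infinity. We stop the path at $v$ with a probability $\kappa(v)$ and then report a label $j(v)$. The vector $q(x)$ is the law of the reported label.

\begin{proof}
Let $f$ represent $p$. Put $a=f-\Pi f$ and $D(v)=\dist(f(v),p(M))$.

\emph{Step 1 (a weight that measures the drift away from $p(M)$).} Define
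\[
g=\Pi D+\|a\|-D\quad\text{on }V\smallsetminus\{o\},\qquad g(o)=0.
\]
The distance to the convex set $p(M)$ is convex and $1$-Lipschitz, and $f=\Pi f+a$. Hence $g\ge0$. For $x\in M$,
\[
\sum_{|v|\le n}g(v)x(v)=D(o)-\av{D}{x}_n+\sum_{1\le|v|\le n}\|a(v)\|\,x(v).
\]
By Lemma \ref{lem:conc}(a) we have $\av{D}{x}_n\to0$. Since $\|a\|$ is a weight, so is $g$.

\emph{Step 2 (sets of vertices reserved for each label).} Put
\[
r_N(x)=1-\sum_{|v|\le N}c(v)x(v).
\]
These functions are continuous, affine and non-negative on $K$, and they decrease to $u$. Since $M$ is not compact, its closure in $K$ contains a point at which $u>0$. Hence there is $\theta>0$ such that for every $N$ some $\xi_N\in M$ satisfies $r_N(\xi_N)>\theta$.

Fix $t\in(0,1)$ with $t\diam p(M)<\epsilon$, and put $\eta=t\theta$. For all $j$ and $N$ the set
\[
U_{j,N}=\{x\in M:\|p(x)-z_j\|<\epsilon,\ r_N(x)>\eta\}
\]
is open in $M$. It contains $(1-t)y+t\xi_N$ whenever $p(y)=z_j$. Therefore it contains an extreme point of $M$.

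Start with $N_1=1$ and $n_0=0$. Given $N_j$ and $n_{j-1}$, choose an extreme point $x_j\in U_{j,N_j}$. Since $r_N(x_j)\to0$, there is $N_{j+1}>N_j$ such that
\begin{equation}\label{eq:choice1}
c_j(x_j)>\eta\quad\text{and}\quad r_{N_{j+1}}(x_j)<1/j,\qquad\text{where }c_j:=r_{N_j}-r_{N_{j+1}}\ge0.
\end{equation}
By Lemma \ref{lem:conc}(b) and Step 1, there is $n_j>\max\{n_{j-1},N_{j+1}\}$ such that the set
\[
B_j=\{v\in V_{n_j}:c_j(\hat v)>\eta,\ \|f(v)-z_j\|<\epsilon\}
\]
satisfies
\begin{equation}\label{eq:choice2}
x_j(B_j)>1-1/j\qquad\text{and}\qquad\sum_{|v|>n_j}g(v)x_j(v)<1/j.
\end{equation}
This completes the recursion. The sets $B_j$ lie on different levels. Let $B$ be their union.

By \eqref{eq:markov}, for every $x\in M$ we have $c_j(x)=\sum_{v\in V_{n_j}}x(v)c_j(\hat v)\ge\eta\,x(B_j)$. Summing, we get
\begin{equation}\label{eq:B}
\sum_{i\ge j}x(B_i)\le r_{N_j}(x)/\eta.
\end{equation}
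The right hand side is continuous in $x$, and it tends to zero on $M$ as $j\to\infty$. By the argument following \eqref{eq:tail}, $1_B$ is a weight.

\emph{Step 3 (definition of $q$).} Let $\kappa=1$ on $B\cup\{o\}$, and $\kappa=\min\{1,g/\epsilon\}$ elsewhere. Since $\kappa\le1_{\{o\}}+1_B+g/\epsilon$, it is a weight. Assign to every $v\in V$ a label $j(v)\in\N$ with
\begin{equation}\label{eq:label}
\|z_{j(v)}-f(v)\|\le D(v)+\epsilon,
\end{equation}
and with $j(v)=j$ for $v\in B_j$. This is possible by the density of $(z_j)_j$ and the definition of $B_j$. Define $Q:V\to\Delta$ by recursion on the level:
\[
Q(v)=\kappa(v)\,\delta_{j(v)}+(1-\kappa(v))\,\Pi Q(v).
\]
Then $\|Q-\Pi Q\|\le2\kappa$, so $Q$ represents a tame map $q$. As $\Delta$ is closed and convex, $q$ takes values in $\Delta$.

\emph{Step 4 (proof of} (a)\emph{).} Let $T:\ell^1(\N)\to E$ be the bounded operator with $T\delta_j=z_j$. We claim that
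\begin{equation}\label{eq:claim}
\|TQ(v)-f(v)\|\le D(v)+2\epsilon\qquad\text{for every }v\in V.
\end{equation}
We argue by induction on $|v|$. If $\kappa(v)=1$, and in particular if $v=o$, the claim follows from \eqref{eq:label}. Otherwise $g(v)=\epsilon\kappa(v)$. Omitting the argument $v$, we have
\[
TQ-f=\kappa\,(z_{j(v)}-f)+(1-\kappa)\big(\Pi(TQ-f)-a\big).
\]
By \eqref{eq:label} and the induction hypothesis,
\begin{align*}
\|TQ-f\|&\le\kappa(D+\epsilon)+(1-\kappa)(\Pi D+2\epsilon+\|a\|)\\
&=\kappa(D+\epsilon)+(1-\kappa)(D+g+2\epsilon)\\
&\le D+2\epsilon-\epsilon\kappa+g=D+2\epsilon.
\end{align*}
This proves \eqref{eq:claim}. Averaging over $V_n$ gives $\|T\av{Q}{x}_n-\av{f}{x}_n\|\le\av{D}{x}_n+2\epsilon$. Letting $n\to\infty$ and using Lemma \ref{lem:conc}(a), we obtain (a).

\emph{Step 5 (proof of} (b)\emph{).} Since $Q=\delta_j$ on $B_j$, inequality \eqref{eq:choice2} gives $\|\av{Q}{x_j}_{n_j}-\delta_j\|\le2/j$. By \eqref{eq:tail}, \eqref{eq:choice1}, \eqref{eq:choice2} and \eqref{eq:B},
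\[
\|q(x_j)-\av{Q}{x_j}_{n_j}\|\le2\sum_{|v|>n_j}\kappa(v)x_j(v)\le\frac{2}{j\eta}+\frac{2}{j\epsilon}.
\]
Both bounds tend to zero.
\end{proof}

We can now prove the uniqueness theorem.

\begin{theorem}\label{thm:unique}
Every non-compact null face with dense extreme points is affinely homeomorphic to $\Po$.
\end{theorem}

\begin{proof}
By Example \ref{ex:model} it suffices to show that any two such null faces $M$ and $M'$ are affinely homeomorphic. Fix coordinates for each of them. Using Lemma \ref{lem:embed}, identify each with a closed bounded convex subset of a separable Banach space, so that its identity map is tame. Put $M_n=M$ for even $n$ and $M_n=M'$ for odd $n$.

We will construct tame maps $\Phi_n:M_n\to M_{n+1}$, for $n\ge0$, with dense range and such that for all $x\in M_n$
\begin{align}
\|\Phi_{n-1}\Phi_nx-x\|&\le2^{-n}\qquad(n\ge1),\label{eq:bf1}\\
\|\Phi_{n-2}\Phi_{n-1}\Phi_nx-\Phi_{n-2}x\|&\le2^{-n}\qquad(n\ge2).\label{eq:bf2}
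\end{align}

Suppose that the maps of index less than $n$ have been constructed. Let $(y_j)_j$ list a countable dense subset of $M_{n+1}$, each element infinitely often. If $n=0$, put $p=0$ and $z_j=0$. If $n\ge1$, consider the bounded tame map on $M_n$ given by
\[
p(x)=x\quad(n=1),\qquad p(x)=(x,\Phi_{n-2}x)\quad(n\ge2),
\]
with the maximum norm on pairs, and put $z_j=p(\Phi_{n-1}y_j)$. The sequence $(z_j)_j$ is dense in $p(M_n)$, because $\Phi_{n-1}$ is continuous and has dense range.

Apply Proposition \ref{prop:key} with $2\epsilon=2^{-n}$, and define
\[
\Phi_nx=\sum_jq_j(x)\,y_j\in M_{n+1}.
\]
This map is tame. By part (b) of the proposition $\|\Phi_nx_j-y_j\|\to0$, so $\Phi_n$ has dense range. For $n\ge1$ the map $p\circ\Phi_{n-1}$ is bounded, continuous and affine, and hence $p(\Phi_{n-1}\Phi_nx)=\sum_jq_j(x)z_j$. Part (a) of the proposition now gives \eqref{eq:bf1} and \eqref{eq:bf2}.

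For $n\ge2$, apply \eqref{eq:bf1} with index $n-1$ at the point $\Phi_nx$ and combine it with \eqref{eq:bf2}. This yields
\[
\|\Phi_nx-\Phi_{n-2}x\|\le2^{-(n-1)}+2^{-n}.
\]
Since $M$ and $M'$ are complete, $(\Phi_{2n})_n$ and $(\Phi_{2n+1})_n$ converge uniformly to continuous affine maps $\Phi:M\to M'$ and $\Psi:M'\to M$. Uniform convergence and the continuity of the limits allow us to pass to the limit in \eqref{eq:bf1}. We conclude that $\Psi\Phi$ and $\Phi\Psi$ are the identity maps.
\end{proof}

\section{The Poulsen simplex minus a vertex}\label{sec:appl}

\subsection{Spaces of invariant measures}

We now deduce the first three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:polish}]
The two conditions are necessary by Example \ref{ex:model}. They are sufficient by Lemma \ref{lem:polish} and Theorem \ref{thm:unique}. If $\M(X,\cT)$ is non-empty and compact then it is a simplex, and the last assertion follows from \cite[Theorem 2.3]{los}.
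\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cms}]
By Theorem \ref{thm:known}(a), Lemma \ref{lem:nottight} and Theorem \ref{thm:polish}, there is an affine homeomorphism $h:\M(\Sigma,\sigma)\to\Po$. Every point of $\PP\smallsetminus\{e\}$ is uniquely of the form $\lambda x+(1-\lambda)e$ with $x\in\Po$ and $\lambda\in(0,1]$. Hence $\lambda\mu\mapsto\lambda h(\mu)+(1-\lambda)e$ is an affine bijection from $\M_{\le1}(\Sigma,\sigma)$ onto $\PP$. The pull-back of the topology of $\PP$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Case (a) is contained in Theorem \ref{thm:known}(b). For the other cases, consider the Polish space $X=\Sigma\cup\{\bar\infty\}\subset\Omega$ and the affine bijection
\[
\M_{\le1}(\Sigma,\sigma)\to\M(X,\sigma),\qquad\mu\mapsto\tilde\mu=\mu+(1-\mu(\Sigma))\delta_{\bar\infty}.
\]
Its inverse is continuous, since the cylinders of $\Sigma$ are clopen in $X$. If $\mu_n\to\mu$ on cylinders, then by Lemma \ref{lem:infty} every accumulation point of $(\tilde\mu_n)_n$ in the compact space $\M(\Omega,\sigma)$ equals $\tilde\mu$. So the bijection is a homeomorphism (compare \cite{iv2}).

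Suppose that there is a finite uniform Rome, with data $R$ and $L$. The set $\{x\in\Omega:x_1,\dots,x_L\notin R\}$ is a neighborhood of $\bar\infty$ disjoint from $\Sigma$. Thus $X$ is the topological disjoint union of $\Sigma$ and a fixed point, and $\M(X,\sigma)$ is the cone over $\M(\Sigma,\sigma)$. Case (b) now follows from Theorem \ref{thm:cms}.

In case (c), the space $\M_{\le1}(\Sigma,\sigma)$ is non-compact by Theorem \ref{thm:known}(b). By Theorem \ref{thm:known}(c) there are $\nu_n\in\M(\Sigma,\sigma)$ that converge on cylinders to zero. For $\mu\in\M(\Sigma,\sigma)$ and $\lambda\in[0,1]$, the probability measures $\lambda\mu+(1-\lambda)\nu_n$ converge to $\lambda\mu$. By Theorem \ref{thm:known}(a), the periodic measures are therefore dense in $\M_{\le1}(\Sigma,\sigma)$. Theorem \ref{thm:polish} applied to $X$ gives the result.

Finally, $\PP$ is the only compact space among the three, and the cone is the only one whose extreme points are not dense.
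\end{proof}

\begin{remark}
The set of extreme points of $\PP$ is homeomorphic to $\ell^2$ \cite[Section 3]{los}, and so is $\ell^2$ minus a point \cite{kl}. Hence, if $\M(X,\cT)$ has more than one point and the ergodic measures are dense, they form a space homeomorphic to $\ell^2$. For countable Markov shifts this was proved in \cite{iv2}.
\end{remark}

\begin{example}
Theorem \ref{thm:unique} also has consequences for compact systems. On the full shift on two symbols the entropy is affine and upper semi-continuous. It vanishes on the periodic measures, which are dense, but it does not vanish identically. Hence the invariant measures of zero entropy form a copy of $\Po$.
\end{example}

\subsection{Universality and homogeneity}

We use two results of \cite[Section 2]{los}. Every simplex is affinely homeomorphic to a closed face of $\PP$, and every affine homeomorphism between proper closed faces of $\PP$ extends to an affine homeomorphism of $\PP$.

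\begin{proof}[Proof of Theorem \ref{thm:faces}, parts \textup{(a)} and \textup{(b)}]
We prove (a) for an arbitrary null face $M=\{u=0\}\subset K$. By embedding the cone over $K$, we may regard $K$ as a closed face of $\PP$ that misses an extreme point $e$. Then $K$ is nowhere dense, since $te+(1-t)x\notin K$ for $t>0$. Let $w$ equal $u$ on $K$, one at $e$, and zero elsewhere. It satisfies the hypotheses of Lemma \ref{lem:usc}, so
\[
M'=\Big\{x\in\PP:\int w\,d\rho_x=0\Big\}
\]
is a null face. It misses $e$, and it contains all the extreme points outside $K\cup\{e\}$, which are dense in $\PP$. By Theorem \ref{thm:unique} we have $M'\cong\Po$. Moreover, $M=M'\cap K$ is a closed face of $M'$.

For (b), let $h:F_1\to F_2$ be an affine homeomorphism between compact faces of $\Po$. The convex hull of $F_i\cup\{e\}$ is a closed face of $\PP$, and it is proper because $F_i\neq\Po$. Setting $h(e)=e$ extends $h$ to an affine homeomorphism between these two faces. This in turn extends to $\PP$. The extension fixes $e$, so it preserves $\Po$.
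\end{proof}

To prove (c) we use the following invariant. Call a closed face $F$ of a convex set $M$ \emph{separated} if, for every extreme point $x\notin F$ of $M$, there is a continuous affine function $h:M\to[0,1]$ with $h|_F=0$ and $h(x)>2/3$. Let $Z=\N^\N$, and let $\M(Z)$ be its space of probability measures. The next lemma uses a construction of Toeplitz type.

\begin{lemma}\label{lem:bad}
Let $\Sigma$ be the full shift on a countably infinite alphabet. Then $\M(\Sigma,\sigma)$ has a proper closed face $F\cong\M(Z)$ which is not separated.
\end{lemma}

\begin{proof}
Use the alphabet $\{0\}\cup\N^2$. For $\alpha\in Z$ we define words $W_n$, starting with $W_0=0$. To obtain $W_n$, concatenate $4^n\alpha_{n+1}$ copies of $W_{n-1}$, and overwrite every letter of the last $\alpha_{n+1}$ copies with the symbol $(n,\alpha_n)$. Let $\mu_{\alpha,n}$ be the periodic measure defined by $W_n$. It depends only on $\alpha_1,\dots,\alpha_{n+1}$. If $\alpha_1,\dots,\alpha_n$ are fixed and $\alpha_{n+1}\to\infty$, then
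\begin{equation}\label{eq:forced}
\mu_{\alpha,n}\longrightarrow(1-4^{-n})\,\mu_{\alpha,n-1}+4^{-n}\,\delta_{\overline{(n,\alpha_n)}},
\end{equation}
where the bar denotes a constant sequence.

Consider the odometer $G=\varprojlim\Z/|W_n|\Z$ with its Haar measure. For $\gamma\in G$ let $\varphi_n(\gamma)$ be the letter of $W_n$ in position $\gamma\bmod|W_n|$. The functions $\varphi_n$ and $\varphi_{n-1}$ differ on a set of measure $4^{-n}$, so $\varphi_n$ converges almost everywhere to a function $\varphi$. Let $\mu_\alpha$ be the law of $(\varphi(\gamma+i))_{i\ge1}$. It is ergodic, being a factor of the odometer.

For a cylinder $C$ of length $k$ we have $|\mu_\alpha(C)-\mu_{\alpha,n}(C)|\le k4^{-n}$. Hence $\mu_{\alpha,n}\to\mu_\alpha$, and $\alpha\mapsto\mu_\alpha$ is continuous. Furthermore,
\begin{equation}\label{eq:read}
\mu_\alpha([(n,a)])=\begin{cases}\beta_n&\text{if }a=\alpha_n,\\0&\text{otherwise,}\end{cases}\qquad\text{where }\beta_n=4^{-n}\prod_{i>n}(1-4^{-i})>0.
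\end{equation}
In particular $\alpha\mapsto\mu_\alpha$ is injective.

Define $\Lambda:\M(Z)\to\M(\Sigma,\sigma)$ by $\Lambda m=\int\mu_\alpha\,dm(\alpha)$. This map is continuous and affine. By uniqueness of the ergodic decomposition it is injective, and its image $F$ is a face. Suppose that $(\Lambda m_k)_k$ converges, so that it is tight. By \eqref{eq:read}, for each $n$ the laws of $\alpha_n$ under the measures $m_k$ form a tight family. Hence $(m_k)_k$ is tight. It follows that $F$ is closed and that $\Lambda$ is a homeomorphism onto $F$. By \eqref{eq:read}, the ergodic measure $\delta_{\bar0}=\mu_{\alpha,0}$ is not in $F$.

Let $h:\M(\Sigma,\sigma)\to[0,1]$ be continuous and affine, with $h|_F=0$. Put $\alpha_1=1$. By \eqref{eq:forced} we can choose $\alpha_2,\alpha_3,\dots$ successively so large that
\[
h(\mu_{\alpha,n})\ge h(\mu_{\alpha,n-1})-2\cdot4^{-n}\qquad\text{for every }n\ge1.
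\]
In the limit we get $0=h(\mu_\alpha)\ge h(\delta_{\bar0})-2/3$. Thus $F$ is not separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}, part \textup{(c)}]
Consider the shift on $X=Z^\Z$, and fix a compatible metric on $X$. The set $X_0$ of constant sequences is closed and homeomorphic to $Z$. The measures carried by $X_0$ form a proper closed face $F'\cong\M(Z)$ of $\M(X,\sigma)$. In particular $\M(X,\sigma)$ is non-compact. Its ergodic measures are dense \cite{par}, so $\M(X,\sigma)\cong\Po$.

If $\mu\notin F'$ is ergodic, then $\mu(X_0)=0$. The continuous affine functions
\[
h_k(\nu)=\int\min\{1,k\dist(x,X_0)\}\,d\nu(x)
\]
take values in $[0,1]$, vanish on $F'$, and satisfy $h_k(\mu)\to1$. So $F'$ is separated. Together with Lemma \ref{lem:bad} and Theorem \ref{thm:cms}, this gives two proper closed faces of $\Po$, both affinely homeomorphic to $\M(Z)$, of which exactly one is separated. Affine homeomorphisms of $\Po$ preserve this property.
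\end{proof}

\section{Invariant measures for suspension flows}\label{sec:sus}

In this section we prove Theorem \ref{thm:flow}. Let $\tau:\Sigma\to\R$ satisfy $\inf\tau>0$. Assume that $\tau$ is uniformly continuous, that is, its oscillation on cylinders of length $N$ tends to zero uniformly as $N\to\infty$. The suspension semi-flow moves vertically at unit speed on $\{(x,t):0\le t\le\tau(x)\}$, where $(x,\tau(x))$ is identified with $(\sigma x,0)$. Its invariant probability measures are the restrictions of the products $m\times\mathrm{Leb}$, with $m$ in
\[
\cN_\tau=\Big\{m:\ m\text{ is a finite $\sigma$-invariant measure on }\Sigma,\ \int\tau\,dm=1\Big\}.
\]
This correspondence is an affine bijection, and weak* convergence in $\M(\Sigma,\sigma,\tau)$ corresponds to convergence on cylinders in $\cN_\tau$ \cite[Lemmas 6.1 and 6.7]{iv1}. We give $\cN_\tau$ the latter topology.

\begin{lemma}\label{lem:flow1}
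The space $\cN_\tau$ is a non-compact null face.
\end{lemma}

\begin{proof}
Let $\bar\tau:\Omega\to[\inf\tau,\infty]$ be the largest lower semi-continuous function with $\bar\tau\le\tau$ on $\Sigma$. Since $\tau$ is continuous, $\bar\tau=\tau$ on $\Sigma$. Let $K$ be the set of finite invariant measures $m$ on $\Omega$ with $\int\bar\tau\,dm\le1$. It is weak* compact and metrizable. It is a cap of the lattice cone of finite invariant measures, and hence a simplex \cite[Section 13]{ph}.

Write $\Omega\smallsetminus\Sigma=\bigcup_kC_k$ with $C_k$ closed. As a set, $\cN_\tau$ is the zero set in $K$ of the non-negative upper semi-continuous affine function
\[
u(m)=1-\int\bar\tau\,dm+\sum_k2^{-k}m(C_k).
\]
Convergence in $K$ implies convergence on cylinders. Conversely, let $m_n\to m$ on cylinders in $\cN_\tau$. By Lemma \ref{lem:infty}, every accumulation point in $K$ has the form $m+s\delta_{\bar\infty}$. Then $1+s\inf\tau\le1$, so $s=0$. The two topologies therefore agree.

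Finally, $m\mapsto m/m(\Sigma)$ maps $\cN_\tau$ continuously into $\M(\Sigma,\sigma)$, and its image contains every periodic measure. By Lemma \ref{lem:nottight}, $\cN_\tau$ is not compact.
\end{proof}

The next argument is a variant of \cite[Proposition 6.14]{iv1}. Closing orbits along long words, rather than single symbols, removes the assumption on the second variation.

\begin{lemma}\label{lem:flow2}
The extreme points of $\cN_\tau$ are dense.
\end{lemma}

\begin{proof}
The extreme points are the measures $\mu/\int\tau\,d\mu$, with $\mu$ ergodic and $\int\tau\,d\mu<\infty$. Their finite convex combinations are dense, because $\rho_x$ is carried by the extreme points of a null face whenever $x$ belongs to it (see Section \ref{sec:coord}). So let $\mu=\sum_{i=1}^k\lambda_i\mu_i$ be a convex combination, with positive coefficients, of ergodic probability measures for which $\tau$ is integrable. It suffices to approximate $\mu$ on cylinders by periodic measures for which the integral of $\tau$ is close to $\int\tau\,d\mu$.

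Given $\epsilon>0$, choose $N$ such that $\tau$ oscillates by at most $\epsilon$ on cylinders of length $N$. For each $i$ pick a point $x^i$ at which the Birkhoff averages of $\tau$, and of the indicators of all cylinders, converge to their $\mu_i$-integrals. We may also require that its initial word $\mathbf w_i$ of length $N$ satisfies $\mu_i([\mathbf w_i])>0$. The return times of $x^i$ to $[\mathbf w_i]$ have positive density, so there are return times $n_i=n_i(L)$ with $n_i/L\to\lambda_i$ as $L\to\infty$.

Fix words $\mathbf u_i$ such that $\mathbf w_i\mathbf u_i\mathbf w_{i+1}$ is admissible, with indices modulo $k$. Let $\nu_L$ be the periodic measure defined by the concatenation of the blocks
\[
x^i_1\cdots x^i_{n_i}\,\mathbf w_i\,\mathbf u_i,\qquad i=1,\dots,k.
\]
Then $\nu_L\to\mu$ on cylinders. At each of the first $n_i$ positions of the $i$-th block, the word of length $N$ that starts there agrees with the corresponding word of $x^i$. The number of remaining positions does not depend on $L$. They lie in finitely many fixed cylinders of length $N$, on which $\tau$ is bounded. Hence $\limsup_L|\int\tau\,d\nu_L-\int\tau\,d\mu|\le\epsilon$.
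\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By Lemmas \ref{lem:flow1} and \ref{lem:flow2}, Theorem \ref{thm:unique} applies to $\cN_\tau\cong\M(\Sigma,\sigma,\tau)$.
\end{proof}

\end{document}
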